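# A short proof of the Gorin–Huang theorems on (q,κ)-lozenge tilings and dynamical loop equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorin and Huang proved that the height fluctuations of (q,κ)-weighted lozenge tilings of trapezoids converge to the Gaussian free field. We give a short proof based on a three-term identity for the Askey–Wilson divided difference. It covers all continuous test functions and arbitrary starting data, and treats the real, imaginary and trigonometric weights together. We also give short proofs of their dynamical loop equation and of their one-step asymptotic theorem for every θ > 0.

## 1. Introduction

Gorin and Huang [GH] prove a chain of three results:

- the dynamical loop equation (their Theorem 1.1);
- an asymptotic expansion of one Markov step (Theorem 4.5);
- Gaussian free field fluctuations for the (q,κ)-weights of [BGR] on trapezoids (Theorem 1.11, stated precisely as Theorem 6.15).

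We reprove all three, using no result of [GH]. The last is the deepest and is our main subject.

**Previous proofs.** The proof of the free field theorem occupies Sections 4–6 of [GH]. It expands one step, verifies a non-criticality condition, solves a complex Burgers equation, transports the fluctuations along discretized characteristics, and applies martingale limit theorems and moment inequalities. The details are given for one subcase of the real weights.

For the hexagon, Dimitrov and Knizel [DK] had treated a single section. Duits, Duse and Liu [DDL] gave a second proof for the hexagon from the recurrence coefficients of the q-Racah polynomials, and they also treat trigonometric weights. For uniform weights, trapezoids were treated in [Pe, BG], and a general class of polygons in [Hu]. The one-step analysis has been extended to small scales in [HXX]. I know of no other proof for (q,κ)-weighted trapezoids.

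**What is new.** Our proof of the free field theorem has three main steps.

1. One operator identity expresses the joint moments at all times as a single matrix entry.
2. In a basis built from the starting configuration, this entry is a sum of boundedly many convergent terms. The limit is Wick's formula.
3. The FKG inequality extends the result from polynomials to continuous test functions, for all moments.

No one-step expansion, partial differential equation, martingale, correlation kernel or orthogonal polynomial is needed. The result is also stronger. In [GH] the test functions are analytic and of a special form (see their Remark 6.10), and the trigonometric case is omitted.

Section 8 reproves the first two results. There we keep the factorization and tilting ideas of [GH], but a different normalization removes their analysis of complex probability measures.

**Borrowed ideas.** Deriving a central limit theorem from asymptotically Toeplitz matrices is the idea of Breuer and Duits [BD, Du]. We use the standard wedge formalism [Ok] and the operator of [AW]. Identity (13) is a lattice version of the relation between matrix corners and derivatives [GM]. Beyond textbook analysis we use three outside facts, each stated where needed: the Heisenberg relations, a lemma of Biane (also used in [GH]), and the FKG inequality.

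Throughout, $\mathbb H$ is the open upper half-plane, and $\oint$ is counterclockwise and **includes the factor $1/(2\pi i)$**.

## 2. The free field theorem

### The model

A tiling of a trapezoid is a family of $N$ nonintersecting paths with steps 0 or 1. They start at time 0 from prescribed sites of $\{-T,\dots,N-1\}$ and end at time $T$ on $\{0,\dots,N-1\}$. In [GH] the starting sites fill a fixed number of intervals. The height $h(t,x)$ is the number of paths at sites less than $x$ at time $t$, interpolated linearly in $x$.

At time $t$ the paths miss $T-t$ sites of $\{t-T,\dots,N-1\}$. These *holes* are the horizontal lozenges. Let $\varepsilon$ be the mesh, put $\delta=\varepsilon/2$, and record a hole at $x$ by $y=\varepsilon(x+\frac12-\frac t2)$. In this standard encoding, tilings are the arrays $y^t=(y^t_1<\dots<y^t_{T-t})$ with $y^0$ fixed and
$$y^{t+1}_i\in\{y^t_i+\delta,\ y^t_i+3\delta,\ \dots,\ y^t_{i+1}-\delta\}.$$
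We write this condition as $y^{t+1}\prec y^t$.

Let $X$ be a real solution of $X''=\gamma^2X$, with $\gamma^2\in\mathbb R\setminus\{0\}$. Give an array probability proportional to $\prod X'(y^t_i)$, omitting holes whose position is forced. The real and imaginary (q,κ)-weights are
$$X(s)=\pm(e^{-\gamma s}+\kappa^2e^{\gamma s}),\qquad q=e^{\varepsilon\gamma}.$$
Imaginary $\gamma$ gives the trigonometric weights.

As $\varepsilon\to0$, assume the following.

- $\varepsilon N\to\mathsf N>0$ and $\varepsilon T\to\mathsf T>0$.
- $\gamma$ and $X$ converge, and the limit of $\gamma$ is nonzero. In formulas for limiting objects these letters denote the limits.
- The measure with mass $\varepsilon$ at each $y^0_i$ converges weakly to a measure $\mu$.
- The lowest and highest starting sites, multiplied by $\varepsilon$, converge to $\mathsf a$ and $\mathsf b$.
- In the limit, $X'>0$ on $[(\mathsf a-\mathsf T)/2,(\mathsf b+\mathsf N)/2]$.

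The last condition says that the weight does not vanish on the limiting polygon, as in [GH, Theorem 5.1]. The section of that polygon at time $\tau$ is
$$I_\tau=[\mathsf a-\tau/2,\ \mathsf b+\tau/2]\cap[\tau/2-\mathsf T,\ \mathsf N-\tau/2].$$

### The statement

Put $C(a)=\cosh\gamma a$ and $S(a)=\gamma^{-1}\sinh\gamma a$. Define $Y=Y(z)$ by
$$Y^2=\gamma^2z^2+X'(0)^2-\gamma^2X(0)^2,$$
so that $Y(X(s))=\pm X'(s)$. Set
$$G(z)=\int\frac{\mu(ds)}{z-X(s)},\qquad H=Y\coth\frac{YG}{2},\qquad J_\tau(z)=C(\tau/2)\,z-S(\tau/2)\,H(z).$$
The sign of $Y$ does not affect $H$. For $0<\tau<\mathsf T$ and $t=\lfloor\tau/\varepsilon\rfloor$, let
$$\bar h_\tau(f)=\int f(s)\,(h-\mathbb Eh)\Big(t,\frac s\varepsilon+\frac t2\Big)ds.$$
Finally, let $K(z,w)=\frac1{2\pi}\log\big|\frac{\bar z-w}{z-w}\big|$.

**Theorem 1.**

**(a)** For $s\in I_\tau$, the equation $J_\tau(z)=X(s)$ has at most one root $\Omega(\tau,s)\in\mathbb H$. Let $\mathcal L_\tau$ be the set of $s$ for which it exists. If $\mathcal L=\{(\tau,s):s\in\mathcal L_\tau\}$ is nonempty, then $\Omega:\mathcal L\to\mathbb H$ is a bijection.

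**(b)** The holes at time $\tau$ have a deterministic limiting density $\varrho_\tau$. For almost every $s\in I_\tau$, we have $0<\varrho_\tau(s)<1$ if and only if $s\in\mathcal L_\tau$. In that case
$$\pi\varrho_\tau(s)=\arg\frac{\Omega(\tau,s)-X(s+\tau/2)}{\Omega(\tau,s)-X(s-\tau/2)}.$$

**(c)** For times $\tau_1,\dots,\tau_n\in(0,\mathsf T)$ and continuous real functions $f_1,\dots,f_n$, the variables $\sqrt\pi\,\bar h_{\tau_i}(f_i)$ converge in joint moments to a centered Gaussian vector with covariance
$$\int_{\mathcal L_{\tau_i}}\int_{\mathcal L_{\tau_j}}K\big(\Omega(\tau_i,s),\Omega(\tau_j,s')\big)f_i(s)f_j(s')\,ds'\,ds.$$
The $f_i$ may depend on $\varepsilon$ if they converge locally uniformly.

**Comparison with [GH].** Their coordinates are $\mathsf t=\tau$ and $\mathsf x=s+\tau/2$, and $\mathsf q=e^\gamma$. Take the plus sign in $X$, and put $z=X(u)$, $Y=X'(u)$. Integrating
$$-\frac{X'(u)}{X(u)-X(s)}=\partial_s\log\frac{\mathsf q^s-\mathsf q^u}{\kappa^2\mathsf q^s-\mathsf q^{-u}}$$
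over the intervals of holes shows that $e^{-YG}$ is their $f_0(u)$. Their functions $U,V$ are therefore $-(z+H/\gamma)/2$ and $(z-H/\gamma)/2$.

Their equation $\mathsf q^{-\mathsf x}+\kappa^2\mathsf q^{\mathsf x-\mathsf t}=V-\mathsf q^{-\mathsf t}U$, multiplied by $\mathsf q^{\tau/2}$, is exactly $X(s)=J_\tau(z)$. Changing the sign of $X$ reflects $\mathbb H$ in the imaginary axis, which preserves $K$. By (b), $\mathcal L_\tau$ is the liquid section used in their Theorem 6.15. Thus Theorem 1 contains that theorem.

### Two preliminaries

Fix a compact interval $I$ on which $X'>0$ and whose interior contains $[(\mathsf a-\mathsf T)/2,(\mathsf b+\mathsf N)/2]$. For small $\varepsilon$, all unforced holes lie in $I$.

We have $S>0$ on $(0,|I|]$. This is clear for real $\gamma$. For imaginary $\gamma$ it holds because the zeros of $X'$ and of $S$ have the same spacing. The identity $X(s)-X(y)=2S(\frac{s-y}2)X'(\frac{s+y}2)$ now gives
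$$\operatorname{sign}(X(s)-X(y))=\operatorname{sign}(s-y)\quad\text{for } s\in I_\tau,\ y\in[\tau/2-\mathsf T,\mathsf N-\tau/2].\tag{1}$$
This includes $\tau=0$. It remains true for small $\varepsilon$ on slightly larger intervals.

At fixed $\varepsilon$ the law depends continuously on $X$. After an arbitrarily small translation and dilation of the argument of $X$, we may therefore assume that **$X$ is injective on $\delta\mathbb Z$**. Then $S(m\delta)\ne0$ for $m\ge1$, and
$$w(y):=X(y+\delta)-X(y-\delta)=2S(\delta)X'(y)$$
is nonzero on $\delta\mathbb Z$. So we may take the weight of an array to be $\prod_{t\ge1}\prod_i w(y_i^t)$, forced holes included.

## 3. An exact formula for all moments

Put $z_\pm=C(\delta)z\pm S(\delta)Y$. When $z=X(s)$, these are the two points $X(s\pm\delta)$. On the space $\mathcal P=\mathbb R[z]$ define
$$Ag=\frac{g(z_+)+g(z_-)}2,\qquad Dg=\frac{g(z_+)-g(z_-)}{z_+-z_-},\qquad \mathbf zg=zg.$$
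The first two expressions are even in $Y$, so they are polynomials in $z$. The operator $A$ does not raise degrees, and $D(z^m)=\frac{S(m\delta)}{S(\delta)}z^{m-1}+\cdots$. Hence $D$ is onto and its kernel consists of the constants.

Choose a linear operator $\mathbf H$ with $S(\delta)D\mathbf H=A$, and put
$$\mathbf J_t=\frac{C((t-1)\delta)\,\mathbf z-S(t\delta)\,\mathbf H}{C(\delta)}.$$

**Lemma 2.** For $t\ge1$,
$$D^t\mathbf J_t=\mathbf zD^t,\tag{2}$$
$$D^t\mathbf z=C(t\delta)\,\mathbf zD^t+\frac{S(t\delta)}{S(\delta)}AD^{t-1}.\tag{3}$$

*Proof.* The definitions give $D\mathbf z=C(\delta)\mathbf zD+A$, which is the case $t=1$ of both formulas. Both also hold for $t=0$, reading the last term of (3) as zero. We claim that
$$D^2\mathbf z-2C(\delta)D\mathbf zD+\mathbf zD^2=0.\tag{4}$$

Write $X_j=X(s+j\delta)$ and $g_\pm=(Dg)(X_{\pm1})$. Then $D(zg)(X_{\pm1})=g(X_0)+X_{\pm2}g_\pm$. Apply the left side of (4) to $g$, evaluate at $X_0$, and multiply by $X_1-X_{-1}$. The result is
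$$(X_2-2C(\delta)X_1+X_0)g_+-(X_{-2}-2C(\delta)X_{-1}+X_0)g_-=0.$$

The sequences $C(t\delta)$, $S(t\delta)$ and $\mathbf J_t$ all satisfy $u_{t+1}=2C(\delta)u_t-u_{t-1}$. So (2) and (3) follow from (4) by induction. ∎

Evaluate $g_1\wedge\dots\wedge g_k\in\bigwedge^k\mathcal P$ at a row $y$ as $\det[g_i(X(y_j))]$. Define $\Lambda:\bigwedge^k\mathcal P\to\bigwedge^{k+1}\mathcal P$ by
$$\Lambda(Dg_1\wedge\dots\wedge Dg_k)=1\wedge g_1\wedge\dots\wedge g_k.$$
The sum of $w\cdot(Dg)\circ X$ over $\{y_j+\delta,y_j+3\delta,\dots,y_{j+1}-\delta\}$ telescopes to $g(X(y_{j+1}))-g(X(y_j))$. Summing a determinant column by column therefore gives
$$(\Lambda\psi)(y)=\sum_{y'\prec y}\psi(y')\prod_iw(y_i').\tag{5}$$
Thus $\Lambda$ is the transfer operator of the model. Iterating its definition,
$$\Lambda^t(D^tg_1\wedge\dots\wedge D^tg_k)=\mathrm{const}\cdot1\wedge z\wedge\dots\wedge z^{t-1}\wedge g_1\wedge\dots\wedge g_k,\tag{6}$$
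with a nonzero constant independent of the $g_i$.

For an operator $M$ on $\mathcal P$, let $\widehat M$ act on wedges by the Leibniz rule. For a polynomial $F$, the operator $\widehat{F(\mathbf z)}$ multiplies the value at $y^t$ by
$$L_t(F)=\sum_iF(X(y_i^t)).$$
By (2), $M=F(\mathbf J_t)$ satisfies $D^tM=F(\mathbf z)D^t$. In particular it preserves $\ker D^t$, the polynomials of degree less than $t$. If $c$ is its trace on this kernel, then (6) gives
$$\Lambda^t\,\widehat{F(\mathbf z)}=(\widehat M-c)\,\Lambda^t.\tag{7}$$

Now let $p(z)=\prod_i(z-X(y_i^0))$. For $j\ge-T$, let $e_j$ be the polynomial part of $z^jp(z)$. These form a basis of $\mathcal P$. The coefficient of $e_i$ in a polynomial $g$ is the coefficient of $z^i$ in the expansion of $g/p$ at infinity.

A basis of $\bigwedge^T\mathcal P$ is given by
$$v_\lambda=e_{\lambda_1-1}\wedge\dots\wedge e_{\lambda_T-T},$$
where $\lambda$ is a partition with at most $T$ parts. Since $p$ divides $e_j$ for $j\ge0$, every $v_\lambda$ other than $v_\emptyset$ vanishes at $y^0$. Write $\langle\cdot\rangle$ for the $(\emptyset,\emptyset)$ entry of an operator in this basis.

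**Proposition 3.** Let $t_1\le\dots\le t_n$ and $M_a=F_a(\mathbf J_{t_a})$. Then
$$\mathbb E\prod_{a=1}^n\big(L_{t_a}(F_a)-\mathbb EL_{t_a}(F_a)\big)=\Big\langle\big(\widehat M_1-\langle\widehat M_1\rangle\big)\cdots\big(\widehat M_n-\langle\widehat M_n\rangle\big)\Big\rangle.\tag{8}$$

*Proof.* Let $1\in\bigwedge^0\mathcal P$. By (5), the uncentered moment is
$$\frac{\big(\Lambda^{t_1}\widehat{F_1(\mathbf z)}\,\Lambda^{t_2-t_1}\cdots\widehat{F_n(\mathbf z)}\,\Lambda^{T-t_n}1\big)(y^0)}{(\Lambda^T1)(y^0)}.$$
Move all powers of $\Lambda$ to the right using (7). By (6), $\Lambda^T1$ is a multiple of $v_\emptyset$. So the moment equals $\langle\prod_a(\widehat M_a-c_a)\rangle$. Centering removes the constants $c_a$. ∎

## 4. The central limit theorem for polynomials

We work with formal Laurent series at infinity, taking $Y=\gamma z+O(1/z)$. Convergence of series means convergence of each coefficient, with degrees bounded above.

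**Lemma 4.** If polynomials $r=r_\varepsilon$ satisfy $\varepsilon r'/r\to\tilde G$, then
$$\frac{Ar}r\to\cosh\frac{Y\tilde G}2,\qquad \frac{S(\delta)Dr}r\to\frac1Y\sinh\frac{Y\tilde G}2.$$

*Proof.* With $z(a)=C(a)z+S(a)Y$, we have
$$\log\frac{r(z_\pm)}{r(z)}=\int_0^{\pm\varepsilon/2}\frac{r'}r(z(a))\,z'(a)\,da\longrightarrow\pm\frac{Y\tilde G}2.$$
These series contain no positive powers of $z$, so we may exponentiate. ∎

Say that an $\varepsilon$-dependent operator $M$ has *symbol* $m(z)=\sum_km_kz^k$ if it raises degrees by a bounded amount and its entries in the basis $(e_j)$ satisfy $M_{ij}\to m_{i-j}$ for all fixed $i,j\in\mathbb Z$. A fixed entry of a product is a sum of boundedly many terms. Hence symbols multiply.

The symbol of $\mathbf z$ is $z$. For fixed $j$ we have $e_j/p\to z^j$ and $\varepsilon e_j'/e_j\to G$. By Lemma 4, $A$ and $S(\delta)D$ have symbols $\cosh(YG/2)$ and $Y^{-1}\sinh(YG/2)$. The latter begins with $S(\mathsf T/2)z^{-1}$, which is nonzero.

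Solving the triangular system $S(\delta)D\mathbf H=A$ from the top degree down shows that $\mathbf H$ has symbol $H$. Therefore, when $\varepsilon t\to\tau$,
$$F(\mathbf J_t)\ \text{ has symbol }\ F\circ J_\tau.$$

**Proposition 5.** Let $t_a=\lfloor\tau_a/\varepsilon\rfloor$ and $m^{(a)}=F_a\circ J_{\tau_a}$. The centered variables $L_{t_a}(F_a)-\mathbb EL_{t_a}(F_a)$ converge in joint moments to a Gaussian vector. For $\tau_a\le\tau_b$ its covariance is
$$\sum_{k\ge1}k\,m^{(a)}_{-k}\,m^{(b)}_k.\tag{9}$$

*Proof.* For $k\ne0$, let $\alpha_k$ be the Leibniz action of the shift $e_j\mapsto e_{j+k}$ on the infinite wedges $e_{\lambda_1-1}\wedge e_{\lambda_2-2}\wedge\cdots$. It changes $|\lambda|$ by $k$. These operators satisfy the standard Heisenberg relations
$$[\alpha_{-k},\alpha_l]=k\,\mathbf 1_{k=l};$$
see [Ok, Appendix A], where the sign of the index is reversed.

Let $M$ have symbol $m$. An off-diagonal entry of $\widehat M$ is zero or $\pm M_{ij}$, where the indices and sign depend only on the two partitions. The diagonal entry of $\widehat M-\langle\widehat M\rangle$ at $\lambda$ is
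$$\sum_{i:\lambda_i>0}\big(M_{\lambda_i-i,\lambda_i-i}-M_{-i,-i}\big)\longrightarrow0.$$
So $\widehat M-\langle\widehat M\rangle$ converges entrywise to $\sum_{k\ne0}m_k\alpha_k$.

Each factor in (8) raises $|\lambda|$ by a bounded amount. Only a fixed finite set of partitions contributes, and we may pass to the limit.

For $k>0$ we have $\alpha_{-k}v_\emptyset=0$ and $\langle\alpha_k\cdots\rangle=0$. Commuting the terms $\alpha_{-k}$ of the first factor to the right pairs that factor with each later one, with weight (9). This is Wick's recursion for Gaussian moments. ∎

## 5. The covariance is that of the free field

**Lemma 6.** There are $\beta\in\mathbb R$ and a finite measure $\nu\ge0$ with compact support in $\mathbb R$ such that
$$H(z)=\frac{C(\mathsf T/2)}{S(\mathsf T/2)}\,z+\beta-\int\frac{\nu(dr)}{z-r}.$$

*Proof.* By Lemma 4, $H$ is the limit of $Ap/(S(\delta)Dp)$. Consider consecutive points $y_i<y_{i+1}$ of $y^0$.

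If $y_{i+1}-y_i=\varepsilon$, then both $Ap$ and $Dp$ vanish at $X(y_i+\delta)$.

Otherwise a path starts between the two points. By (1), $p\circ X$ has constant sign on $(y_i,y_{i+1})$, say positive. Then $Dp$ is positive at $X(y_i+\delta)$ and negative at $X(y_{i+1}-\delta)$, while $Ap$ is positive between these points. So $Dp$ has a root there.

We have found $T-1$ roots of $Dp$. They are distinct by (1) and the injectivity of $X$ on $\delta\mathbb Z$. Hence they are all its roots, and they are simple. Roots of the first kind cancel in $Ap/Dp$. At those of the second kind, the signs just found make the residue negative.

Thus $Ap/(S(\delta)Dp)$ is a real affine function minus the Cauchy transform of a positive measure on $X(I)$. Its Laurent coefficients converge, so these measures converge weakly. The coefficient of $z$ is read off from the definition of $H$. ∎

It follows that
$$J_\tau(z)=c_\tau\Big(z+\sigma_\tau\int\frac{\nu(dr)}{z-r}\Big)-\beta S(\tau/2),\qquad c_\tau=\frac{S((\mathsf T-\tau)/2)}{S(\mathsf T/2)}>0,\quad\sigma_\tau=\frac{S(\tau/2)}{c_\tau}.$$
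Since $d\sigma_\tau/d\tau=1/(2c_\tau^2)$, the number $\sigma_\tau$ increases from $0$ to $\infty$ on $(0,\mathsf T)$. Also
$$\operatorname{Im}J_\tau(z)=c_\tau\operatorname{Im}z\,\Big(1-\sigma_\tau\int\frac{\nu(dr)}{|z-r|^2}\Big).\tag{10}$$

**Biane's lemma** [Bi, Lemma 4]. For $\nu$ as above and $\sigma>0$, the map $z\mapsto z+\sigma\int\nu(dr)/(z-r)$ is conformal from
$$\Big\{z\in\mathbb H:\ \sigma\int\frac{\nu(dr)}{|z-r|^2}<1\Big\}$$
onto $\mathbb H$, and extends to a homeomorphism of the closures.

Let $\mathcal U_\tau$ be this domain for $\sigma=\sigma_\tau$. It shrinks as $\tau$ grows. Let $\omega_\tau:\overline{\mathbb H}\to\overline{\mathcal U_\tau}$ be the inverse of $J_\tau$. By reflection, $\omega_\tau$ extends to an injective holomorphic function outside a real segment.

By (10), any $z\in\mathbb H$ with $J_\tau(z)$ real lies on $\partial\mathcal U_\tau$, since all points vertically above it are in $\mathcal U_\tau$. So for real $\xi$, the only possible root of $J_\tau(z)=\xi$ in $\mathbb H$ is $\omega_\tau(\xi)$. This proves the uniqueness in (a), with $\Omega(\tau,s)=\omega_\tau(X(s))$.

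**Lemma 7.** Let $\tau_1\le\tau_2$ and $\omega_a=\omega_{\tau_a}$. The kernel $K(\omega_1(\xi),\omega_2(\xi'))$ is integrable on $\mathbb R^2$, and
$$\sum_{k\ge1}k\,m^{(1)}_{-k}m^{(2)}_k=\frac1\pi\iint_{\mathbb R^2}K(\omega_1(\xi),\omega_2(\xi'))\,F_1'(\xi)F_2'(\xi')\,d\xi\,d\xi'.$$

*Proof.* Let $\phi$ be $F_1\circ J_{\tau_1}$ minus its polynomial part at infinity. Take $v=\omega_1(\zeta)$ with $\zeta\in\mathbb H$. The polynomial part at $v$ equals $\oint F_1(J_{\tau_1}(z))\,dz/(z-v)$ over a large contour. Substituting $z=\omega_1(\xi)$ and integrating by parts,
$$\phi(v)=\oint F_1(\xi)\Big(\frac1{\xi-\zeta}-\frac{\omega_1'(\xi)}{\omega_1(\xi)-v}\Big)d\xi=\oint F_1'(\xi)\log\frac{\omega_1(\xi)-v}{\xi-\zeta}\,d\xi.$$
By injectivity of $\omega_1$, the logarithm is holomorphic on the sphere minus a real segment. Collapsing the contour onto the segment gives
$$\operatorname{Im}\phi(v)=-\int_{\mathbb R}K(\omega_1(\xi),v)\,F_1'(\xi)\,d\xi.\tag{11}$$

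By Cauchy–Schwarz, the difference quotients of $J_\tau$ on $\mathcal U_\tau$ are at most $2c_\tau$ in modulus. Hence, for bounded $\xi$ and $\zeta$,
$$0\le K(\omega_1(\xi),\omega_1(\zeta))\le\mathrm{const}+\log^+\frac1{|\xi-\zeta|}.\tag{12}$$
Dominated convergence now extends (11) to all $v\in\overline{\mathcal U_{\tau_1}}$, and this set contains the range of $\omega_2$. The kernel has bounded support, because $K$ vanishes when an argument is real. So (12) also gives its integrability.

Finally, the sum in the lemma equals
$$\oint\phi\,d(F_2\circ J_{\tau_2})=\oint\phi(\omega_2(\xi'))F_2'(\xi')\,d\xi'=-\frac1\pi\int_{\mathbb R}\operatorname{Im}\phi(\omega_2(\xi'))\,F_2'(\xi')\,d\xi'.$$
Insert (11). ∎

## 6. The liquid region

The next observation is the argument behind Heine's classical formula for orthogonal polynomials.

**Lemma 8.** Let $\ell_1,\dots,\ell_n$ be linear functionals on polynomials. Let $Q(u)$ be obtained from
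$$\prod_{i<j}(u_i-u_j)\prod_j(u-u_j)$$
by applying $\ell_j$ in the variable $u_j$, for every $j$. Then $\ell_j(Q)=0$ for every $j$.

*Proof.* The displayed polynomial is antisymmetric in $u$ and $u_j$, and we apply the same functional in both variables. ∎

Let $p_t(z)=\prod_i(z-X(y_i^t))$. By (5) and (6), the law of $y^{t+1}$ given $y^t$ is proportional to the Vandermonde determinant of the $X(y_i^{t+1})$ times $\prod_i w(y_i^{t+1})$.

Apply Lemma 8 with $\ell_j(g)=\sum_y w(y)g(X(y))$, the sum running over the allowed values of $y_j^{t+1}$. Write $\mathbb E[p_{t+1}\mid y^t]=Dg$, so that $\deg g=\deg p_t$. By telescoping, the lemma says that $g$ takes the same value at all roots of $p_t$. Hence $Dg$ is a multiple of $Dp_t$, with the factor fixed by leading coefficients. By induction,
$$\mathbb Ep_t=\mathrm{const}\cdot D^tp.\tag{13}$$

Take $t=\lfloor\tau/\varepsilon\rfloor$. Pass to a subsequence along which the mean hole measure, with mass $\varepsilon$ per hole, converges. Its limit has a density $\varrho_\tau\le1$ on $[\tau/2-\mathsf T,\mathsf N-\tau/2]$, equal to 1 on the part outside $I_\tau$. Put
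$$G_\tau(z)=\int\frac{\varrho_\tau(s)\,ds}{z-X(s)}.$$
With $P_k=L_t(z^k)$, we have
$$\mathbb Ep_t=z^{T-t}\exp\Big(-\sum_{k\ge1}\frac{\mathbb EP_k}{kz^k}\Big)\cdot\mathbb E\exp\Big(-\sum_{k\ge1}\frac{P_k-\mathbb EP_k}{kz^k}\Big).$$
By Proposition 5, each coefficient of the last factor stays bounded. Hence $r=D^tp$ satisfies $\varepsilon r'/r\to G_\tau$.

**Lemma 9.** On $\mathbb H$,
$$\omega_\tau(z)=C(\tau/2)\,z+S(\tau/2)\,Y\coth\frac{YG_\tau}2.\tag{14}$$

*Proof.* By (3) and Lemma 4, the series $R=D^{t+1}(zp)/D^{t+1}p$ converges to the right side of (14). We show that it also converges to $\omega_\tau$.

Fix $k\ge0$ and write $\mathbf J=\mathbf J_{t+1}$. Choose a polynomial $F_\varepsilon$ of degree at most $k+1$ such that
$$\deg\big(\mathbf J^k(zp)-F_\varepsilon(\mathbf J)p\big)<T.\tag{15}$$
This asks that the coefficients of $e_0,\dots,e_{k+1}$ vanish. It is a triangular system with convergent entries and limiting diagonal entries $c_\tau^j\ne0$. So $F_\varepsilon\to F$, where $zJ_\tau^k-F\circ J_\tau=O(1/z)$. Equivalently, $F$ is the polynomial part of $z^k\omega_\tau(z)$.

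Apply $D^{t+1}$ to (15) and use (2). This shows that $F_\varepsilon$ is the polynomial part of $z^kR$. Since $k$ is arbitrary, $R\to\omega_\tau$. So (14) holds near infinity, and then on $\mathbb H$ by analytic continuation. ∎

**Proof of (a) and (b).** By Stieltjes inversion, for almost every real $\xi$ the boundary value $G_\tau(\xi+i0)$ is finite and
$$\operatorname{Im}G_\tau(\xi+i0)=-\frac{\pi\,n(\xi)}{|Y(\xi)|},\qquad n(\xi)=\sum_{s:X(s)=\xi}\varrho_\tau(s).$$
If $n(\xi)=0$, then $G_\tau$ and $Y^2$ are real, and so is the right side of (14). If $n(\xi)>0$, then $Y$ is real, and that expression is real exactly when $n(\xi)\in\mathbb Z$. Thus, almost everywhere,
$$\omega_\tau(\xi)\in\mathbb H\iff n(\xi)\notin\mathbb Z.$$

Outside $X(I_\tau)$ the number $n(\xi)$ is an integer. By continuity,
$$\omega_\tau\ \text{ is real on }\ \mathbb R\setminus X(I_\tau).\tag{16}$$

For $s\in I_\tau$, (1) gives $n(X(s))=\varrho_\tau(s)$. At $\xi=X(s)$, with $Y=X'(s)$, equation (14) reads
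$$e^{-YG_\tau}=\frac{\omega_\tau-X(s+\tau/2)}{\omega_\tau-X(s-\tau/2)}.$$
Taking arguments gives the formula in (b).

Equation (14) and the total mass $\mathsf T-\tau$ determine $G_\tau$, and hence $\varrho_\tau$. So the limit does not depend on the subsequence. Convergence in probability follows from Proposition 5, because polynomials in $X$ are dense in the continuous functions on $I$. This proves (b).

If $\nu=0$, then $\mathcal L$ is empty by (10). If $\nu\ne0$, then (10) shows that for each $z\in\mathbb H$ there is exactly one $\tau$ for which $J_\tau(z)$ is real. By (16), this value is $X(s)$ for exactly one $s\in I_\tau$. This proves (a). ∎

For a trapezoid of [GH] with at least two intervals of holes, $\nu\neq0$. Indeed, between two such intervals $e^{-YG}$ runs from $0$ to $\infty$, so $H$ has a pole.

## 7. Continuous test functions

Let $g=F\circ X$ with $F$ a polynomial. Integration by parts shows that $\bar h_\tau(g')$ is the centered version of
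$$\sum_i\frac1\varepsilon\int_{y_i^t-\delta}^{y_i^t+\delta}g(s)\,ds=L_t(F)+O(\varepsilon).$$
The error bound is deterministic. So Proposition 5, Lemma 7 and (16) prove (c) for the test functions $(F\circ X)'$. These are dense in the continuous functions on $I$, since $X'>0$ there.

It remains to prove that, for even $n$ and small $\varepsilon$,
$$\|\bar h_\tau(f)\|_{L^n}\le\mathrm{const}(n,\tau)\,\sup_I|f|.\tag{17}$$

**The FKG inequality** [FKG]. Suppose a probability measure on a finite distributive lattice satisfies $\mathbb P(x\vee y)\mathbb P(x\wedge y)\ge\mathbb P(x)\mathbb P(y)$. Then any two increasing functions have nonnegative covariance.

Our arrays form a distributive lattice under coordinatewise maximum and minimum. The hypothesis holds with equality, because the weight is a product over coordinates. Raising a hole can only raise the height, so $\bar h_\tau(f)$ is increasing when $f\ge0$ on $I$.

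Let $0\le f\le f_*$ on $I$. By convexity,
$$\bar h_\tau(f_*)^n\ge\bar h_\tau(f)^n+n\,\bar h_\tau(f)^{n-1}\,\bar h_\tau(f_*-f).$$
In the last term both random factors are increasing, and the second is centered. By FKG its expectation is nonnegative. Therefore
$$\|\bar h_\tau(f)\|_{L^n}\le\|\bar h_\tau(f_*)\|_{L^n}.$$
The moments of $\bar h_\tau(X')$ are bounded, by the case $F(z)=z$. Take $f_*$ to be a multiple of $X'$, and split a general $f$ into its positive and negative parts. This proves (17).

Part (c) now follows by uniform approximation, using (17), Hölder's inequality and the integrability in Lemma 7. **Theorem 1 is proved.** ∎

## 8. The loop equation and the one-step theorem

This section uses only Lemma 8 from above, and its notation is independent.

Fix distinct points $x_1,\dots,x_n$, a shift $\eta$, holomorphic functions $\varphi^\pm$, and an injective holomorphic function $b$. For $e\in\{0,1\}^n$ put
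$$W(e)=\prod_{i<j}\big(b(x_i+\eta e_i)-b(x_j+\eta e_j)\big)\prod_j\varphi^+(x_j)^{e_j}\varphi^-(x_j)^{1-e_j}.$$
With $\eta=\theta$, the normalized weights are the transition probabilities of [GH].

**Theorem 10** ([GH, Theorem 1.1]). Let $Q(u)=\sum_eW(e)\prod_j(u-b(x_j+\eta e_j))$. Then
$$\frac{\varphi^+(z)Q(b(z+\eta))+\varphi^-(z)Q(b(z))}{\prod_j(b(z)-b(x_j))}$$
has no poles.

*Proof.* Apply Lemma 8 with $\ell_j(g)=\varphi^+(x_j)g(b(x_j+\eta))+\varphi^-(x_j)g(b(x_j))$. The numerator vanishes at each $x_j$. These points are the only zeros of the denominator, and they are simple. ∎

Now use rescaled coordinates. Fix $\theta>0$, put $\eta=\theta\varepsilon$, and let $x_j\in[l,r]$ satisfy $x_j-x_{j+1}\ge\eta$.

Assume that $b,\varphi^\pm$ and $1/b'$ are holomorphic and uniformly bounded on a fixed neighborhood $\mathcal O$ of $[l,r]$. Assume that they are real on the real axis, with $\varphi^\pm>0$ on $(l,r)$. They may depend on $\varepsilon$. The weights $W(e)$ then have a common sign, and $\mathbb E$ denotes expectation under the normalized weights.

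Let $\rho=\theta^{-1}\sum_j\mathbf 1_{[x_j,x_j+\eta]}$. Let $\rho^e$ be the same density with $x_j$ replaced by $x_j+\varepsilon e_j$. Define
$$k_z(s)=\frac{b'(z)}{b(z)-b(s)},\qquad \Xi(z)=\frac1\varepsilon\int k_z\,(\rho^e-\rho)\,ds,$$
$$\mathcal G(z)=\exp\Big(\theta\int k_z\,\rho\,ds\Big),\qquad\mathcal B=\mathcal G\varphi^++\varphi^-,\qquad\chi=\frac{\mathcal G\varphi^+}{\mathcal B}.$$
As in [GH], assume that $\mathcal B$ is uniformly bounded away from zero on compact subsets of $\mathcal O\setminus[l,r]$ and has a single-valued logarithm there.

Primes on $k_z$ denote derivatives in $s$. In an integral containing $k_z$, the contour surrounds $[l,r]$ and leaves $z$ outside. Put
$$R_z(w)=\frac{b'(w)}{b(z)-b(w)}+\frac\theta2\int(\partial_w-\partial_s)k_w(s)\,\rho(s)\,ds+\oint k_w'(v)\log\mathcal B(v)\,dv.$$

**Theorem 11** ([GH, Theorem 4.5]). Uniformly in the data and in $z$ in compact subsets of $\mathcal O\setminus[l,r]$,
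$$\theta\,\mathbb E\,\Xi(z)=\oint k_z'\Big(\log\mathcal B+\varepsilon\theta\chi R_z-\frac{\varepsilon\mathcal B'}{2\mathcal B}\Big)dw+O(\varepsilon^2).$$
With the same uniformity, each joint moment of $\varepsilon^{-1/2}(\Xi-\mathbb E\Xi)$ differs by $o(1)$ from that of a centered Gaussian field with covariance $\theta^{-1}\oint\chi\,k'_{z_1}k'_{z_2}\,dw$.

*Proof.* By the theorems of Montel and Hurwitz, $|b(w)-b(s)|$ is uniformly bounded below when $w$ and $s$ range over disjoint compact sets. This makes the estimates below uniform. Put
$$\mathcal N(g)=\sum_je_j\int_{x_j}^{x_j+\eta}g(s)\,ds.$$
Since $|\mathcal N(g)|=O(\sup|g|)$, Taylor's formula gives
$$\theta\,\Xi(z)=\mathcal N(k_z')+\frac\varepsilon2\mathcal N(k_z'')+O(\varepsilon^2).\tag{18}$$

*Step 1: an exact equation.* Fix $z$ and set
$$A_e(w)=\prod_j\frac{b(w)-b(x_j+\eta e_j)}{b(w)-b(x_j)},\qquad\psi(w)=\mathbb E\,\frac{A_e(w)}{A_e(z)}.$$
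This normalization gives
$$\psi(z)=1,\qquad\psi'(z)=\mathbb E\,\mathcal N(k_z').$$

Work in a fixed thin annulus around $[l,r]$ that leaves $z$ outside, shrinking it when necessary. The function $\psi$ is bounded there.

Dividing $W(e)$ by $A_e(z)$ amounts to multiplying $\varphi^+(w)$ by $(b(z)-b(w))/(b(z)-b(w+\eta))$. By Theorem 10, the function
$$\mathcal C(w)=\varphi^+(w)\Gamma(w)\psi(w+\eta)+\varphi^-(w)\psi(w)$$
extends holomorphically over the inside of the annulus, where
$$\Gamma(w)=\frac{b(z)-b(w)}{b(z)-b(w+\eta)}\exp\sum_j\int_0^\eta k_{w+a}(x_j)\,da.$$
Compare this with $\log\mathcal G(w)=\sum_j\int_0^\eta k_w(x_j+a)\,da$. By Taylor's formula, $\log(\Gamma/\mathcal G)$ equals $\eta$ times the first two terms of $R_z$, up to $O(\varepsilon^2)$. In particular $\mathcal C=\mathcal B\psi+O(\varepsilon)$.

*Step 2: the mean.* Call a function on the annulus *inner* if it extends holomorphically over the inside. Call it *outer* if, as a function of $b(w)$, it extends over the outside, including infinity. Thus $\mathcal C$ is inner and $\psi$ is outer.

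Cauchy's formula in the variable $b(w)$ splits any holomorphic function into an inner and an outer part. The splitting is unique up to a constant, and is bounded in the supremum norm after shrinking the annulus. Moreover, $\oint k_z'f\,dw$ equals $0$ for inner $f$ and $-f'(z)$ for outer $f$.

Write $\log\mathcal B=\Theta_{\rm in}-\Theta_{\rm out}$, so that $\Theta_{\rm out}'$ is the third term of $R_z$. Then
$$\psi e^{-\Theta_{\rm out}}=\mathcal Ce^{-\Theta_{\rm in}}+O(\varepsilon).$$
Taking outer parts shows that $\psi e^{-\Theta_{\rm out}}$ is a constant plus $O(\varepsilon)$, on the annulus and outside it. Since $\psi(z)=1$, this constant is bounded away from zero. Hence $\log\psi$ is outer, and $(\log\psi)'=\Theta_{\rm out}'+O(\varepsilon)$.

Substituting into the definition of $\mathcal C$ gives
$$\mathcal C/\psi=\varphi^+\mathcal G\,e^{\eta R_z+O(\varepsilon^2)}+\varphi^-=\mathcal B\,e^{\eta\chi R_z+O(\varepsilon^2)}.$$
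So $\mathcal C$ has winding number zero. It therefore has no zeros inside, and $\log\mathcal C$ is inner. Consequently
$$\mathbb E\,\mathcal N(k_z')=(\log\psi)'(z)=\oint k_z'\log\frac{\mathcal C}{\psi}\,dw=\oint k_z'\,(\log\mathcal B+\eta\chi R_z)\,dw+O(\varepsilon^2).\tag{19}$$

Any $g$ holomorphic near $[l,r]$ can be written as $\oint g_1(z)k_z'\,dz$ with $g_1'=g$. So (19) implies
$$\mathbb E\,\mathcal N(g)=\oint g\log\mathcal B\,dw+O(\varepsilon).\tag{20}$$
Insert (19), and (20) with $g=k_z''$, into (18). One integration by parts gives the stated mean.

*Step 3: the fluctuations.* Let $g$ be real on the real axis, and tilt the law by $\exp(u\varepsilon^{-1/2}\mathcal N(g))$ with $u\in[-1,1]$. This multiplies $\varphi^+(w)$ by $\exp(u\varepsilon^{-1/2}\int_w^{w+\eta}g)$. The tilt preserves positivity. On any fixed annulus it changes $\log\mathcal B$ by $u\theta\sqrt\varepsilon\,\chi g+O(\varepsilon)$.

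So (20) applies to the tilted law and gives
$$\frac d{du}\log\mathbb E\exp\Big(u\,\frac{\mathcal N(g)-\mathbb E\mathcal N(g)}{\sqrt\varepsilon}\Big)=u\theta\oint\chi g^2\,dw+O(\sqrt\varepsilon).$$
Integrate in $u$. Along any sequence of data for which the bounded quantity $\oint\chi g^2\,dw$ converges, the moment generating functions converge on $[-1,1]$ to a Gaussian one. All moments then converge. Since every sequence of data has such a subsequence, the approximation of moments is uniform.

Polarization and complex linearity in $g$ give the joint moments. Equation (18) transfers them to $\Xi$. ∎

## References

[AW] R. Askey, J. Wilson, *Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials*, Mem. Amer. Math. Soc. 54 (1985), no. 319.

[Bi] P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997).

[BGR] A. Borodin, V. Gorin, E. Rains, *q-Distributions on boxed plane partitions*, Selecta Math. 16 (2010).

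[BD] J. Breuer, M. Duits, *Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients*, J. Amer. Math. Soc. 30 (2017); arXiv:1309.6224.

[BG] A. Bufetov, V. Gorin, *Fluctuations of particle systems determined by Schur generating functions*, Adv. Math. 338 (2018).

[DK] E. Dimitrov, A. Knizel, *Log-gases on quadratic lattices via discrete loop equations and q-boxed plane partitions*, J. Funct. Anal. 276 (2019); arXiv:1710.01709.

[Du] M. Duits, *On global fluctuations for non-colliding processes*, Ann. Probab. 46 (2018).

[DDL] M. Duits, E. Duse, W. Liu, *Lozenge tilings of a hexagon and q-Racah ensembles*, arXiv:2311.13407.

[FKG] C. Fortuin, P. Kasteleyn, J. Ginibre, *Correlation inequalities on some partially ordered sets*, Comm. Math. Phys. 22 (1971).

[GH] V. Gorin, J. Huang, *Dynamical loop equation*, Ann. Probab. 52 (2024); arXiv:2205.15785.

[GM] V. Gorin, A. Marcus, *Crystallization of random matrix orbits*, Int. Math. Res. Not. (2020).

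[Hu] J. Huang, *Height fluctuation for lozenge tilings of polygons*, arXiv:2609.04789.

[HXX] J. Huang, S. Xu, Y. Xu, *Dynamical edge universality and the Airy$_\beta$ line ensemble*, arXiv:2611.25364.

[Ok] A. Okounkov, *Infinite wedge and random partitions*, Selecta Math. 7 (2001).

[Pe] L. Petrov, *Asymptotics of uniformly random lozenge tilings of polygons. Gaussian free field*, Ann. Probab. 43 (2015); arXiv:1206.5123.
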